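\documentclass[12pt,aps,floatfix]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}
\title{Second-order versus third-order isotropic interactions in quadrupolar
fluids: rigorous error bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coarse-grained models of quadrupolar fluids commonly replace the
angle-dependent interaction by an isotropic $r^{-10}$ attraction. This step
has so far been justified by formal expansions and by simulation. For
Lennard-Jones particles with point quadrupoles we prove error bounds that hold
at all densities, including the critical region and phase coexistence. Let
$\lambda$ be the reduced strength of the quadrupolar energy. For small
$\lambda$ the averaged potential overestimates the pressure at given chemical
potential by an amount of order exactly $\lambda^3$, and readjusting its
parameters does not remove this order. The isotropic model that includes the
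third-order pair and triplet terms has an error of order at most $\lambda^4$,
with no fitted parameter. It is thermodynamically stable at every coupling,
without a hard core or a resummation. Stable isotropic models of any higher
order are also obtained. The sign of the error and the stability of the
third-order model follow from a geometric inequality: in no configuration can
the negative triplet terms outweigh the pair term. The constants in the error
bounds are not sharp and do not give a numerical error bar for carbon dioxide.
\end{abstract}
\maketitle

\section{INTRODUCTION}

Simulations of phase equilibria become much cheaper when molecular
orientations can be left out of the model. This is attractive for carbon
dioxide and other quadrupolar solvents, whose mixtures must be explored over
wide ranges of temperature, pressure and composition. One then needs to know
how much the reduction changes the thermodynamics, above all near the
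liquid-vapor transition.

The usual reduction rests on an expansion in the quadrupolar energy
\cite{Pople,SRN,GG}. Its second order gives an isotropic pair potential, which
has been used for pure fluids \cite{MG,M1} and mixtures \cite{M3}. Mognetti
{\it et al.} \cite{M2} compared this potential with the angle-dependent one by
Monte Carlo simulation. For CO$_2$ they found differences of about 4\% in the
critical region, most of which disappeared when the Lennard-Jones (LJ)
parameters were refitted to the critical point. Later single-site models of
CO$_2$ also rely on fitting \cite{Avendano}. The third order of the expansion
has long been known \cite{SRN,GG}. It contains a triplet term with the angular
dependence of Bell's triple-quadrupole energy \cite{Bell}, and it enters
equations of state through Pad\'e approximants \cite{SRN,Gross}.

To our knowledge, no bound on the error of any of these approximations is
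available for the dense fluid. The expansion parameter diverges when two LJ
particles approach each other, and analyticity cannot be assumed at a phase
transition. It is not even evident that the third order defines a stable
model. The triplet term is negative for some triangles, and under compression
it grows as $r^{-15}$, faster than the LJ repulsion.

Here we settle these questions. The expansion coefficients are the known ones.
What is new is the control of the remainder, the sign of the third order in
every configuration, and the resulting bounds on the equation of state,
Eqs.~(\ref{mainAB})--(\ref{ratio}). Sec.~\ref{sec2} defines the models and
collects some tools. Sec.~\ref{sec3} compares the potentials at fixed particle
positions. Sec.~\ref{sec4} compares the equations of state and treats refitted
parameters. Sec.~\ref{sec5} proves the inequality for a single triangle on
which the sign rests, and Sec.~\ref{sec6} gives our conclusions.

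\section{Models and Mathematical Methods}\label{sec2}
\subsection{Models with Full, Averaged and Third-Order Quadrupolar Interaction}

We consider linear molecules with LJ parameters $\epsilon,\sigma$ and
quadrupole moment $Q$, without any cutoff. Let $\beta=1/k_BT$,
$T^*=k_BT/\epsilon$ and $q_F=Q^2/\epsilon\sigma^5$. We measure lengths in
units of $\sigma T^{*\,-1/12}$. Then
\begin{equation}\label{units}
\beta U^{LJ}_{ij}=4\big(r_{ij}^{-12}-T^{*\,-1/2}r_{ij}^{-6}\big),\qquad
\lambda=q_F\,T^{*\,-7/12},\qquad x_{ij}=\lambda\, r_{ij}^{-5},
\end{equation}
and the quadrupolar energy $H_{ij}=\beta U^{QQ}_{ij}$ is
\begin{eqnarray}\label{H}
H_{ij}&=&x_{ij}\Big[6P_2(\cos\Theta_i)P_2(\cos\Theta_j)
-3\sin2\Theta_i\sin2\Theta_j\cos\Phi
+\tfrac34\sin^2\Theta_i\sin^2\Theta_j\cos2\Phi\Big]\nonumber\\
&=&x_{ij}\;s_i\cdot J_{ij}\,s_j .
\end{eqnarray}
Here $\Theta_i,\Theta_j$ are measured from the bond and $\Phi$ is the relative
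azimuth. The five-component unit vector
$s_i=\sqrt{3/2}\,(\vec n_i\vec n_i-\frac13 I)$ is built from the molecular axis
$\vec n_i$. The matrix $J_{ij}$ has eigenvalues $6,-4,-4,1,1$, belonging to
angular momenta $0,\pm1,\pm2$ about the bond, so $|H_{ij}|\le6x_{ij}$. This is
the electrostatic interaction of Eqs.~(2) and (3) of Ref.~\cite{M2}. (Eq.~(4)
there is printed with the opposite sign, which matters from third order on.)

Let $\langle\cdots\rangle_0$ be the average over independent uniform
orientations, and let $H=\sum_{i<j}H_{ij}$ have cumulants $\kappa_k$. The full
model F is exactly equivalent to a fluid of point particles with the energy
$\beta U^{LJ}+w_F$. We write this many-body potential and its truncated
expansion as
\begin{equation}\label{wF}
w_F=-\ln\langle e^{-H}\rangle_0,\qquad
w^{(n)}=\sum_{k=2}^n\frac{(-1)^{k+1}}{k!}\,\kappa_k .
\end{equation}
Since $\langle s_i\rangle_0=0$, a product of bond energies averages to zero if
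some particle occurs in it only once. Hence $\kappa_1=0$, and $w^{(n)}$
couples at most $n$ particles. From $\langle s_is_i^{T}\rangle_0=I/5$ we get
$\langle H_{ij}^2\rangle_0=\frac{70}{25}x_{ij}^2$. Cubing Eq.~(\ref{H}) gives
\[
\langle H_{ij}^3\rangle_0/x_{ij}^3=216\big(\tfrac2{35}\big)^2
+81\big(\tfrac8{105}\big)^2+\tfrac{81}{16}\big(\tfrac{16}{105}\big)^2
+\tfrac{81}{16}\big(\tfrac{32}{105}\big)^2=\tfrac{432}{245}.
\]
The averaged model A of Ref.~\cite{M2} and the third-order model B are
therefore
\begin{eqnarray}
w_A&=&w^{(2)}=-\frac75\sum_{i<j}x_{ij}^2,\label{wA}\\
w_B&=&w^{(3)}=w_A+\frac{72}{245}\sum_{i<j}x_{ij}^3
+\frac3{200}\sum_{i<j<k}\Psi_{ijk}\,x_{ij}x_{jk}x_{ki},\label{wB}
\end{eqnarray}
where $\Psi_{ijk}=\frac8{15}{\rm Tr}\,(J_{ij}J_{jk}J_{ki})$. If $P$ and $S$
are the products of the cosines and of the sines of the three angles of the
triangle, then (Sec.~\ref{sec5}A)
\begin{equation}\label{Psi}
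\Psi=18+180P+210P^2-35S^2 .
\end{equation}
Both signs occur. For example, $\Psi\approx29.0$ for an equilateral triangle
and $\Psi\approx-21.6$ for the angles $30^\circ,30^\circ,120^\circ$.

We work in the grand canonical ensemble at activity $z$, in a hard-walled
container of volume $V$, and define the pressure by $\beta pV=\ln\Xi$. We fix
arbitrary $T_0>0$ and $\lambda_0>0$ and assume throughout that $T^*\ge T_0$
and $\lambda\le\lambda_0$. The letters $C$ and $c$ denote positive constants
that may change from line to line. They may depend on $T_0$, $\lambda_0$ and
the exponents involved. They never depend on the particle number $N$, the
container, $T^*$, $\lambda$ or $z$.

\subsection{Tools for Sums over Particles and for Thermal Averages}

Let $d_i$ be the distance from particle $i$ to its nearest neighbor. The balls
of diameter $d_j$ around the particles are disjoint, a device familiar from
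Onsager's stability argument \cite{Onsager}. Every point of ball $j$ lies
within $\frac32r_{ij}$ of particle $i$. Integrating $|\vec r-\vec r_i|^{-s}$
over the exterior of ball $i$ therefore gives, for $s>3$,
\begin{equation}\label{pack}
\sum_{j\ne i}d_j^3\,r_{ij}^{-s}\le K_s\,d_i^{3-s},\qquad K_s=\frac{3^{s+1}}{s-3}.
\end{equation}
Assigning each pair to the member with the smaller $d$, we obtain
\begin{equation}\label{pack2}
\sum_{j\neq i:\,d_j\ge d_i}r_{ij}^{-s}\le K_sd_i^{-s},\qquad
\frac12\sum_id_i^{-s}\le\sum_{i<j}r_{ij}^{-s}\le K_s\sum_id_i^{-s}.
\end{equation}
Put $Y_i=\sum_{j\ne i}r_{ij}^{-5}$. For $k\ge1$, H\"older's inequality and
Eq.~(\ref{pack}) give
\[
Y_i^k\le\big(K_5d_i^{-2}\big)^{k-1}\sum_{j\ne i}d_j^{-3(k-1)}r_{ij}^{-5}
\le K_5^{k-1}\sum_{j\ne i}\min(d_i,d_j)^{-5(k-1)}r_{ij}^{-5}.
\]
With Eq.~(\ref{pack2}) it follows that
\begin{equation}\label{pack3}
\sum_iY_i^k\le2K_5^k\sum_id_i^{-5k}.
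\end{equation}

Next we control close pairs in thermal equilibrium. Call a model
{\it admissible} if its energy, in units of $k_BT$, is a sum of pair terms
$\phi_{ij}\ge r_{ij}^{-12}-Cr_{ij}^{-5}$. These terms may depend on
orientations. Models F and A are admissible. By Eq.~(\ref{pack2}) an
admissible model is stable \cite{Ruelle}, that is,
$\sum_{i<j}\phi_{ij}\ge-CN$. We claim that, for every $z$ and every $k\ge1$,
\begin{equation}\label{mom}
\langle N\rangle\le CzV,\qquad
\Big\langle\sum_{i<j}r_{ij}^{-5k}\Big\rangle\le Cz\langle N\rangle\le Cz^2V .
\end{equation}

Let $E_i=\sum_{j\ne i}\phi_{ij}$. The factor $e^{E_i}$ cancels all
interactions of particle $i$ in the Boltzmann weight. This gives the insertion
identity \cite{Widom,NZ}
\begin{equation}\label{ins}
\Big\langle\sum_ie^{E_i}g(d_i)\Big\rangle
=z\Big\langle\int_Vd^3r\;g\big(\min_j|\vec r-\vec r_j|\big)\Big\rangle .
\end{equation}
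Stability and convexity give $\sum_ie^{E_i}\ge cN$, so the choice $g=1$ proves
the first claim. By Eq.~(\ref{pack3}), the particles with
$Y_i>4K_5d_i^{-5}$ contribute at most half of $\sum_id_i^{-5k}$. Every other
particle has $E_i\ge d_i^{-12}-Cd_i^{-5}$, and hence
$d_i^{-5k}\le Ce^{E_i}g(d_i)$ with $g(d)=\min(1,d^{-5k})$. This $g$ is
integrable over space, so the right side of Eq.~(\ref{ins}) is at most
$Cz\langle N\rangle$. Together with Eq.~(\ref{pack2}) this proves the second
claim.

We also need a converse for model F. For any $z_0$ there are constants $c$ and
$L_0$, depending also on $z_0$, such that in a cube of side $L\ge L_0$
\begin{equation}\label{low}
\Big\langle\sum_{i<j}r_{ij}^{-15}\Big\rangle_F\ge c\,z^2V\qquad(z\le z_0).
\end{equation}
The mean number of pairs at a distance between 1 and 2 is
$\frac12z^2\int\!\!\int\langle e^{-\Delta E}\rangle\,d^3r\,d^3r'$, taken over
$1\le|\vec r-\vec r\,'|\le2$. Here $\Delta E$ is the energy of inserting two
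randomly oriented molecules at $\vec r$ and $\vec r\,'$. Put
$h(\vec r)=\sum_j\min\{1,(3/|\vec r-\vec r_j|)^5\}$. If $h(\vec r)<1$, then
$|\vec r\,'-\vec r_j|\ge|\vec r-\vec r_j|/3>1$ for all $j$. Since
$\phi\le(4+6\lambda_0)r^{-5}$ for $r\ge1$, we then have
$\Delta E\le3(4+6\lambda_0)$. The set where $h\ge1$ has volume at most
$\int h\le CN$. By Eq.~(\ref{mom}) its mean volume is below $V/2$ when $z$ is
at most some constant $z_1$. For $L\ge4$ at least one octant of the shell
around $\vec r$ lies in the cube. This proves Eq.~(\ref{low}) for $z\le z_1$.

At $z=z_1$, Eqs.~(\ref{mom}) and (\ref{low}) give $\langle N\rangle\ge\rho_1V$
with a constant $\rho_1>0$. This persists for $z>z_1$, because
$\langle N\rangle$ increases with $z$. For large $L$, divide the cube into at
most $\rho_1V/2$ cells of bounded diameter. The number of pairs sharing a cell
is at least $N-\rho_1V/2$. Thus the left side of Eq.~(\ref{low}) is at least
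$cV$, which covers $z_1\le z\le z_0$.

\section{Direct Comparison Between the Full and the Isotropic Potentials at
Fixed Positions}\label{sec3}

The inequalities of this section hold for every $N$, every configuration of
distinct points and every $\lambda$. Their constants do not depend on $T_0$ or
$\lambda_0$.

\subsection{The remainder of the expansion}

For each $n\ge2$ there is a number $C_n$ such that
\begin{equation}\label{rem}
\big|w_F-w^{(n)}\big|\le C_n\sum_{i<j}x_{ij}^{\,n+1}.
\end{equation}
For weakly coupled spins on a lattice, such a bound follows from the
convergent cluster expansion (see, e.g., Ref.~\cite{XF}). Here the $x_{ij}$ are
unbounded. We use instead a Poisson equation, as in the generator form of
Stein's method \cite{Barbour}.

Let $\nabla$ and $\Delta$ be the gradient and the Laplacian with respect to
all orientations, and let $\langle\cdots\rangle_t$ be the orientational
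average with weight $e^{-tH}$. For a polynomial $f$ in the $\vec n_i$, let
${\cal G}f$ be the polynomial of zero mean that solves
$-\Delta{\cal G}f=f-\langle f\rangle_0$. Define
${\cal M}f=\nabla{\cal G}f\cdot\nabla H$. Integration by parts gives
$\langle f\rangle_t=\langle f\rangle_0-t\langle{\cal M}f\rangle_t$, and
iteration gives
\[
\langle H\rangle_t=\sum_{k=0}^{n-1}(-t)^k\langle{\cal M}^kH\rangle_0
+(-t)^n\langle{\cal M}^nH\rangle_t .
\]
The sum is the Taylor polynomial of $\langle H\rangle_t$. Since
$w_F=\int_0^1\langle H\rangle_t\,dt$, we conclude that
$|w_F-w^{(n)}|\le\max|{\cal M}^nH|$, the maximum being taken over orientations.

Expanding each $H$ into bonds writes ${\cal M}^nH$ as a sum over sequences of
bonds $e_0,\dots,e_n$. The operator ${\cal G}$ introduces no dependence on new
orientations. A term therefore vanishes unless each bond after the first
shares a particle with an earlier one. A surviving term equals
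$x_{e_0}\cdots x_{e_n}$ times a polynomial in at most $n+2$ orientations. This
polynomial is determined by the pattern of shared particles, of which there
are finitely many, and it depends continuously on the $n+1$ bond directions.
Its modulus is thus bounded by a number that depends only on $n$.

Each surviving sequence is a labeling, with repeated labels allowed, of one of
$(n+1)!$ trees with $n+1$ edges. For each tree, the sum of $\prod_ex_e$ over
labelings is at most $\sum_iX_i^{n+1}$, where $X_i=\lambda Y_i$ and
$x_{ii}=0$. This is Sidorenko's inequality \cite{Sidorenko}, whose proof is
short. Let vertex $v$ have degree $g_v$ and label $i_v$, and write
\[
\prod_ex_e=\Big[\prod_ex_e\Big/\prod_vX_{i_v}^{g_v-1}\Big]\prod_vX_{i_v}^{g_v-1}.
\]
Since $\sum_v(g_v-1)=n$, the last product is at most
$\sum_v\frac{g_v-1}{n}X_{i_v}^n$. Summing the bracket over all labels except
$i_v$, starting from the leaves, gives $X_{i_v}$. This yields the stated
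bound, and Eqs.~(\ref{pack3}) and (\ref{pack2}) then give Eq.~(\ref{rem}).

\subsection{The sign of the third order}

We now show that
\begin{equation}\label{trip}
\sum_{i<j<k}\Psi_{ijk}\,x_{ij}x_{jk}x_{ki}\ge-14\sum_{i<j}x_{ij}^3 .
\end{equation}
With Eq.~(\ref{wB}) this gives
\begin{equation}\label{pos}
w_B-w_A\ge\Big(\frac{72}{245}-\frac{21}{100}\Big)\sum_{i<j}x_{ij}^3
=\frac{411}{4900}\sum_{i<j}x_{ij}^3\ge\frac1{12}\sum_{i<j}x_{ij}^3 .
\end{equation}
The third order is thus repulsive in every configuration. In particular,
model B is stable at every coupling, because model A is.

In the spirit of the three-point bounds for spherical codes and energies
\cite{BV,CW}, we compare $\Psi$ with a positive definite kernel. For vectors
$\vec u,\vec v$ of lengths $u,v$ and directions $\hat u,\hat v$, let
\begin{equation}\label{kernel}
\Gamma(\vec u,\vec v)=\frac{\hat u\cdot\hat v}{\min(u,v)^6\max(u,v)^9}.
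\end{equation}
For any finite set of nonzero vectors,
\[
\sum_{j,k}\Gamma(\vec u_j,\vec u_k)=3\int_0^\infty\frac{dR}{R^4}\,
\Big|\sum_{j:\,u_j<R}\frac{\hat u_j}{u_j^6}\Big|^2\ge0 .
\]
Separating the diagonal terms gives
\begin{equation}\label{psd}
\sum_{j<k}\Gamma(\vec u_j,\vec u_k)\ge-\frac12\sum_ju_j^{-15}.
\end{equation}
Write $\Gamma_{i;jk}=\Gamma(\vec r_j-\vec r_i,\vec r_k-\vec r_i)$ for the
corner $i$ of a triangle. In Sec.~\ref{sec5} we prove that every triangle
satisfies
\begin{equation}\label{tri}
\frac{\Psi_{ijk}}{(r_{ij}r_{jk}r_{ki})^5}\ge
14\,\big(\Gamma_{i;jk}+\Gamma_{j;ki}+\Gamma_{k;ij}\big).
\end{equation}
Sum this over all triangles, collect the corners at each particle, and apply
Eq.~(\ref{psd}) there. The result is Eq.~(\ref{trip}).

\subsection{Very close pairs}

For very close pairs the right side of Eq.~(\ref{rem}) exceeds the LJ
repulsion. We will need the one-sided improvement
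\begin{equation}\label{oneside}
w_B\ge w_F-C\sum_{i<j}\min\big(x_{ij}^2,x_{ij}^4\big).
\end{equation}
Let ${\cal T}$ be the set of particles with $\lambda d_i^{-5}>1$, and let
${\cal R}$ be the rest. Write $w({\cal R})$ for the value of $w$ after
${\cal T}$ has been deleted. Jensen's inequality for the orientations in
${\cal T}$, followed by Eq.~(\ref{rem}), gives
\[
w_F\le w_F({\cal R})\le w_B({\cal R})+C_3\sum_{i<j:\,x_{ij}\le1}x_{ij}^4 .
\]

To bound $w_B-w_B({\cal R})$, apply Eq.~(\ref{tri}) to the triangles that meet
${\cal T}$. At a corner $i\in{\cal T}$, use Eq.~(\ref{psd}) for all other
particles. At a corner $i\in{\cal R}$, use it for the particles of ${\cal T}$.
The remaining corners have $i,k\in{\cal R}$ and $j\in{\cal T}$, and for them we
use $|\Gamma(\vec u,\vec v)|\le(uv)^{-15/2}$. With a prime denoting pairs that
meet ${\cal T}$, we obtain
\[
w_B-w_B({\cal R})\ge-\frac75{\sum}'x_{ij}^2+\frac{411}{4900}{\sum}'x_{ij}^3
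-\frac{21}{100}\sum_{j\in{\cal T}}\sum_{i\in{\cal R}}x_{ij}^{3/2}
\sum_{k\in{\cal R},\,k\ne i}x_{ik}^{3/2}.
\]
In the configuration ${\cal R}\cup\{j\}$ all distances are at least
$\lambda^{1/5}$. By Eq.~(\ref{pack}), each of the two inner sums is therefore
at most $K_{15/2}$, and the last term is at least $-C|{\cal T}|$. By
Eq.~(\ref{pack2}), both ${\sum}'x_{ij}^2$ and $|{\cal T}|$ are at most
\[
C\sum_{i\in{\cal T}}(\lambda d_i^{-5})^2\le2C\sum_{i<j:\,x_{ij}>1}x_{ij}^2 .
\]
This proves Eq.~(\ref{oneside}).

\section{Comparison Between the Equations of State, with Original and with
Refitted Parameters}\label{sec4}

We can now state the main result. For all $T^*\ge T_0$, all
$\lambda\le\lambda_0$, every activity and every container,
\begin{equation}\label{mainAB}
\beta|p_A-p_F|\le C\lambda^3z^2,\qquad\beta|p_B-p_F|\le C\lambda^4z^2 .
\end{equation}
Moreover, for any $z_0$ there are $\lambda_1,L_0,c>0$, depending only on
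$T_0$, $\lambda_0$ and $z_0$, such that for $\lambda\le\lambda_1$, $z\le z_0$
and cubes of side $L\ge L_0$
\begin{equation}\label{mainlow}
\beta(p_A-p_F)\ge c\,\lambda^3z^2 .
\end{equation}
In this range, therefore,
\begin{equation}\label{ratio}
|p_B-p_F|\le(C/c)\,\lambda\;(p_A-p_F).
\end{equation}
The constants do not depend on $V$, so all three statements carry over to the
thermodynamic limit. Since $T_0$ and $z_0$ are arbitrary, they cover the
liquid, the coexistence curve and the critical point. The condition
$\lambda\le\lambda_1$ holds at any temperature if $Q$ is small enough, and for
any $Q$ if the temperature is high enough.

The proof uses the Gibbs--Bogoliubov inequality, which for two models $X,Y$
reads
\begin{equation}\label{GB}
\ln\Xi_X-\ln\Xi_Y\le\langle w_X-w_Y\rangle_X\cdot(-1)
=\langle w_Y-w_X\rangle_X .
\end{equation}
Take $(X,Y)=({\rm F,A})$ and $({\rm A,F})$, and use Eqs.~(\ref{rem}) and
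(\ref{mom}). This gives the first bound of Eq.~(\ref{mainAB}). In the same way
$(X,Y)=({\rm F,B})$ gives $\beta(p_F-p_B)\le C\lambda^4z^2$.

For the opposite direction, let F$'$ be the model defined by the right side of
Eq.~(\ref{oneside}). It differs from F by a pair term of modulus at most
$C\lambda^2r^{-10}$, so it is admissible. Hence
\[
\ln\Xi_B-\ln\Xi_F\le\ln\Xi_{F'}-\ln\Xi_F
\le C\Big\langle\sum_{i<j}x_{ij}^4\Big\rangle_{F'}\le C\lambda^4z^2V .
\]
Finally, Eqs.~(\ref{GB}), (\ref{pos}) and (\ref{rem}) give
\begin{equation}\label{signproof}
\ln\Xi_A-\ln\Xi_F\ge\frac{411}{4900}\Big\langle\sum_{i<j}x_{ij}^3\Big\rangle_F
-C_3\Big\langle\sum_{i<j}x_{ij}^4\Big\rangle_F\ge(c\lambda^3-C\lambda^4)\,z^2V,
\end{equation}
where the last step uses Eqs.~(\ref{low}) and (\ref{mom}). This proves
Eq.~(\ref{mainlow}).

The same argument reaches any order. Let model $n$ have the isotropic
potential $w^{(n)}+C_n\sum_{i<j}x_{ij}^{n+1}$, which couples at most $n$
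particles. By Eq.~(\ref{rem}) this potential is at least $w_F$, so the model
is stable. Eqs.~(\ref{GB}) and (\ref{mom}) then give, under the conditions of
Eq.~(\ref{mainAB}),
\begin{equation}\label{mainn}
0\le\beta(p_F-p_n)\le C\lambda^{n+1}z^2 .
\end{equation}
A smaller gain is available with a pair potential alone. Let model A$'$ have
the potential $w_A+\frac1{12}\sum_{i<j}x_{ij}^3$. Since
$\frac{411}{4900}>\frac1{12}$, the argument of Eq.~(\ref{signproof}) applies to
it as well. After decreasing $\lambda_1$ we get $p_F<p_{A'}<p_A$ throughout the
range of Eq.~(\ref{mainlow}).

The pressure bounds also locate phase coexistence. In the thermodynamic limit,
suppose that the density of F jumps by $\Delta\rho$ at the chemical potential
$\mu_0$. Let $|p_B-p_F|\le\delta$ on the interval
$|\mu-\mu_0|\le\Delta\mu=8\delta/\Delta\rho$. By convexity,
\[
p_F(\mu_0+\Delta\mu)+p_F(\mu_0-\Delta\mu)-2p_F(\mu_0)\ge\Delta\mu\,\Delta\rho .
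\]
The same second difference of $p_B$ is then at least
$\Delta\mu\,\Delta\rho/2$. So the density of B rises by at least
$\Delta\rho/2$ across the interval. If this rise contains the transition of B,
the coexistence chemical potentials and pressures of the two models agree to
$O(\lambda^4/\Delta\rho)$.

We next ask whether refitting, as in Ref.~\cite{M2}, can achieve the same
order as model B. For this paragraph we return to units $\epsilon=\sigma=1$.
Small, temperature-independent changes of $\epsilon$, $\sigma$ and $Q$ add
$\delta_1r^{-12}+\delta_2r^{-6}+\beta\delta_3r^{-10}$ to the potential of
model A. With $I_s=\int_0^\infty r^{2-s}e^{-\beta U^{LJ}}dr$, the second
virial coefficient of the refitted model differs from that of F by
\begin{equation}\label{virial}
2\pi\Big[\delta_1\,\beta I_{12}+\delta_2\,\beta I_6+\delta_3\,\beta^2I_{10}
-\tfrac{72}{245}\,q_F^3\,\beta^3I_{15}\Big]
+o\Big(q_F^3+\sum_i|\delta_i|\Big),
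\end{equation}
uniformly on compact temperature intervals. The four functions of $\beta$ in
the bracket are analytic for $\beta>0$. As $\beta\to0$ they behave as
$\beta^{1/4}$, $\beta^{3/4}$, $\beta^{17/12}$ and $\beta^2$. They are thus
linearly independent on every interval. For small $q_F$ and $\delta_i$, the
largest deviation on any fixed temperature interval is therefore at least a
constant times $q_F^3$, however the $\delta_i$ are chosen. Refitting can reduce
the size of the error, but it cannot produce the second bound of
Eq.~(\ref{mainAB}).

The triplet term is also necessary at the level of the energy. If a pair
potential matches $w_F$ to $o(\lambda^3)$ for two particles, then by
Eqs.~(\ref{wB}) and (\ref{rem}) it misses $w_F$ at order $\lambda^3$ for an
equilateral triangle, where $\Psi\ne0$.

\section{The Triplet Term for a Single Triangle}\label{sec5}

It remains to derive Eq.~(\ref{Psi}) and to prove Eq.~(\ref{tri}). Let the
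sides be $a\le b\le c$, with opposite angles $\theta_a,\theta_b,\theta_c$. By
homogeneity we take $c=1$.

\subsection{The angular function and the kernel}

Place the triangle in the $xy$ plane. For a bond along $x$, the eigenvectors
of $J$ are the tensors $2x^2-y^2-z^2$ (eigenvalue 6), $xy$ and $xz$
(eigenvalue $-4$), and $y^2-z^2$ and $yz$ (eigenvalue 1). We pass to the
normalized basis $2z^2-x^2-y^2$, $(x\pm iy)z$, $(x\pm iy)^2$, labeled
$m=0,\pm1,\pm2$. A bond at azimuth $\varphi$ then has
$J_{mm'}=j_{mm'}e^{-i(m-m')\varphi}$, where $j_{mm'}=j_{m'm}=j_{-m,-m'}$.
Elements with odd $m-m'$ vanish, and
\[
j_{00}=\tfrac94,\quad j_{11}=-\tfrac32,\quad j_{1,-1}=-\tfrac52,\quad
j_{22}=\tfrac38,\quad j_{20}=-\tfrac{5\sqrt6}8,\quad j_{2,-2}=\tfrac{35}8 .
\]
With sums running over the three angles or the three pairs of angles,
\begin{eqnarray*}
{\rm Tr}\,(J_{12}J_{23}J_{31})&=&j_{00}^3+2j_{11}^3+2j_{22}^3
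+2\big(j_{00}j_{20}^2+j_{22}j_{20}^2+j_{11}j_{1,-1}^2\big)\sum\cos2\theta\\
&&+\,2j_{20}^2j_{2,-2}\sum\cos2(\theta-\theta')+2j_{22}j_{2,-2}^2\sum\cos4\theta\\
&=&\tfrac{15}{256}\Big[81-110\sum\cos2\theta+350\sum\cos2(\theta-\theta')
+245\sum\cos4\theta\Big].
\end{eqnarray*}
Let $D=\sum\cos^2\theta\cos^2\theta'$. Because the angles add up to $\pi$, the
three sums equal $-1-4P$, $8D+20P-1$ and $3-16P+32P^2-16D$, respectively. Also
$S^2=D+2P-P^2$. This gives Eq.~(\ref{Psi}), together with the equivalent form
\begin{equation}\label{Psi2}
\Psi=18+110P+245P^2-35D .
\end{equation}

Eq.~(\ref{tri}) states that $\Psi\ge14G$, where
\[
G=\frac{\cos\theta_c}{ab^4}+\frac{b^5\cos\theta_b}{a}+\frac{a^5\cos\theta_a}{b}.
\]
Using $\cos\theta_b=a-b\cos\theta_c$ and $1-b^2=a(a-2b\cos\theta_c)$, we
rewrite this as
\begin{equation}\label{G}
G=b^5+\frac{a^5\cos\theta_a}{b}+M\cos\theta_c\,(a-2b\cos\theta_c),
\end{equation}
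where
\[
M=b^{-4}+b^{-2}+1+b^2+b^4=5+5g+g^2,\qquad g=(1/b-b)^2 .
\]

\subsection{Right, obtuse and collinear triangles}

Let $\omega=-\cos\theta_c\ge0$ and $y=a\omega=(1-a^2-b^2)/2b$. We have
$a+2b\omega=2\cos\theta_b-a\ge a$ and $\omega\cos\theta_b\ge-P$. Hence
\[
M\omega(a+2b\omega)\ge5\omega(2\cos\theta_b-a)+(M-5)y\ge-10P+(M-10)y .
\]
It follows that $G\le b^5+a^4+10P+(10-M)y$. Also
$S^2\le b^2\sin^2\theta_a=b^2(a^2-y^2)$. Eq.~(\ref{Psi}) now gives
\begin{eqnarray}\label{obt}
\Psi-14G&\ge&(4+40P+210P^2)+14Z,\\
Z&=&1-b^5-a^4-(10-M)y-\tfrac52b^2(a^2-y^2).\nonumber
\end{eqnarray}
The quadratic in $P$ is at least $44/21>2$, so it suffices to show that
$Z\ge-1/7$. At fixed $b$, $Z$ is a quadratic in $a^2$ with leading coefficient
$-3/8$. It is therefore smallest at an end of the allowed range
$(1-b)^2\le a^2\le\min(b^2,1-b^2)$. There are three cases.

(i) If $a=1-b$, then $y=a$ and $g=a^2(2+a/b)^2\ge4a^2+4a^3$. Thus
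\begin{eqnarray*}
Z&=&-10a^2+10a^3-6a^4+a^5+(M-5)a\\
&\ge&(30a^3-9a^2)+(14a^4-a^2)\ \ge\ -\tfrac3{25}-\tfrac1{56}\ >\ -\tfrac17 .
\end{eqnarray*}

(ii) If $a^2+b^2=1$, then $y=0$. Using $b^5\le b^4$ we get
$Z\ge-\frac12a^2b^2\ge-\frac18$.

(iii) If $a=b$, put $\eta=1-2b^2\in[0,\frac12]$. Then $0\le y\le\eta$ and
$g=(1+\eta)^2/[2(1-\eta)]\ge(1+\eta)/2$. Hence $10-M\le\frac94(1-\eta)$, and
\[
Z\ge1-\tfrac92b^4-\tfrac94\eta(1-\eta)=1-\tfrac98(1-\eta^2)\ge-\tfrac18 .
\]

\subsection{Acute triangles}

Put $\alpha=a\cos\theta_b=1-b\cos\theta_a\le\frac12$ and
$\tau=ab\cos\theta_c>0$. Then $a^2=\alpha+\tau$ and $b^2=1-\alpha+\tau$. Since
$b\le1$, the ratios $t=\tau/\alpha$ and $\nu=\alpha/(1-\alpha)$ both lie in
$(0,1]$. In these variables
\[
\cos^2\theta_a=\frac{1-\alpha}{1+\nu t},\quad
\cos^2\theta_b=\frac{\alpha}{1+t},\quad
\cos^2\theta_c=\frac{Pt}{1-\alpha},\quad
P=\frac{\tau}{(1+t)(1+\nu t)} .
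\]
In particular, $\tau\le P(1+t)^2$.

We first bound $D$. From $a^2b^2=\alpha(1-\alpha)+\tau+\tau^2$ we get
$\cos^2\theta_a\cos^2\theta_b=\alpha(1-\alpha)-P(1+\tau)$. The rest of $D$ is
$Pt\,[1/(1+\nu t)+\nu/(1+t)]$. The bracket is convex in $\nu$ and is at most
$2/(1+t)$ at $\nu=0$ and $\nu=1$. Therefore
\begin{equation}\label{Dbound}
D\le\alpha(1-\alpha)-P+\frac{2Pt}{1+t}.
\end{equation}

We next bound the terms of Eq.~(\ref{G}). The last one equals
$Mb\,P(1-t)/(1-\alpha)$. The function $Mb$ is convex in $b$ and is at most
$11/2$ at both ends of the range $1/\sqrt2\le b\le1$. So this term is at most
$11P(1-t)$. Since $b^2=1-\alpha(1-t)$, Taylor's formula gives
\[
b^5\le1-\tfrac52(\alpha-\tau)+\tfrac{15}8\alpha^2(1-t)^2 .
\]
Since $\theta_b\ge\pi/4$,
\[
\frac{a^5\cos\theta_a}{b}=a^4\,\frac{\sin2\theta_a}{2\sin\theta_b}
\le\tfrac34\,\alpha^2(1+t)^2 .
\]
On $[0,1]$ we have $\frac{15}8(1-t)^2+\frac34(1+t)^2\le3$. Using also
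$\alpha^2\le\frac14$, we find
\begin{equation}\label{Gbound}
G\le\tfrac98-\tfrac52\alpha(1-\alpha)+\tfrac52P(1+t)^2+11P(1-t).
\end{equation}
Eqs.~(\ref{Psi2}), (\ref{Dbound}) and (\ref{Gbound}) combine to give
\[
\Psi-14G\ge\tfrac94-44P+245P^2+Pt\Big[84-35t-\frac{70}{1+t}\Big].
\]
The bracket is concave and equals 14 at $t=0$ and $t=1$, so it is positive.
The remaining quadratic is at least $\frac94-\frac{484}{245}>0$. This completes
the proof of Eq.~(\ref{tri}).

\section{Conclusion}\label{sec6}

We have compared a fluid of angle-dependent quadrupoles with its isotropic
reductions, without assuming low density or the absence of phase transitions.
For weak coupling the averaged potential tested in Ref.~\cite{M2} always binds
too strongly. Its error is of order $\lambda^3$, and refitting does not change
this order. The explicit model of Eq.~(\ref{wB}) is stable at every coupling
and reduces the error to $O(\lambda^4)$. Eq.~(\ref{mainn}) extends this to any
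order.

These results have limits. The constants that our estimates would produce are
far too large to certify an accuracy for CO$_2$, which has $\lambda\approx0.6$
at its critical point. We bound the pressure, and we prove nothing about the
critical temperature or the interfacial tension. Eq.~(\ref{pos}) is proved
only for the untruncated interaction, whereas the simulations of
Ref.~\cite{M2} use a cutoff. Triplet sums also cost more than pair sums, so we
claim no gain in speed for model B.

A rough estimate, which is not part of the proofs, suggests that the third
order accounts for the discrepancy seen in CO$_2$. With $q_F=0.682$ and
$T^*=1.167$, one has $x\approx0.33$ at the LJ minimum. There the pair term of
Eq.~(\ref{wB}) cancels about 7\% of the averaged quadrupolar attraction. Each
equilateral triangle containing the bond cancels about 3\% more. The simulated
critical temperatures are $T_c^*=0.998$ without quadrupoles \cite{M1}, and
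$1.203$ and $1.167$ for the averaged and full models \cite{M2}. The full model
thus loses about 18\% of the increase predicted by the averaged one, which
agrees with the estimate in sign and order of magnitude. A simulation of model
B would test this directly.

\end{document}
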